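# Mixed cohomology of Lie superalgebras in every picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Zhang attached a BRST complex to each subspace $W$ of the odd part of a Lie superalgebra. We show that its cohomology depends only on the intersection of $W$ with the Duflo–Serganova variety of the coefficient module, and is finite-dimensional when that variety has finitely many orbits. For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$ with trivial coefficients we identify it, for every $W$, with the singular cohomology of an explicit pair of spaces. We also determine in which form the Poincaré duality conjectured by Cremonini and Grassi holds for these complexes.

## 1. Introduction

Let $\mathfrak g=\mathfrak g_0\oplus E$ be a finite-dimensional complex Lie superalgebra with odd part $E$. Put $N=\dim\mathfrak g_0$, and let $V$ be a finite-dimensional $\mathfrak g$-module.

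The main theorem of Su and Zhang [SZ, Theorem 3.10] constructs a complex for every subsuperspace $D\subset\Pi\mathfrak g^*$. The odd part of $D$ only shifts degrees (see §2). The even part is the annihilator of a subspace $W\subset E$. We write $H^p_W(\mathfrak g,V)$ for the cohomology, omitting $V$ when $V=\mathbb C$.

The codimension of $W$ is called the *picture number*. The case $W=E$ gives ordinary cohomology, and $W=0$ gives integral forms. For all other $W$ the cochains are called *pseudoforms*. They form an infinite-dimensional space in every degree $p\in\mathbb Z$.

### Previous results

* Su and Zhang prove that the complex exists, identify the case $W=E$, and compute examples for abelian nilradicals in $\mathfrak{gl}(m|n)$.
* For $W=E$, Fuks and Leites [FL] computed the cohomology of the classical Lie superalgebras with trivial coefficients. Gruson [G] proved finiteness theorems for ordinary homology using the self-commuting cone.
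* Catenacci, Cremonini, Grassi and Noja [CCGN] established a duality between $W=E$ and $W=0$.
* Cremonini and Grassi [CG1, CG2] studied pseudoforms attached to subalgebras by spectral sequences, with $\mathfrak{osp}(2|2)$ as their main example. For basic Lie superalgebras they conjectured a Poincaré duality exchanging degrees $p$ and $N-p$ and complementary picture numbers.
* Picture-changing homomorphisms appear in work of Belopolsky [B] and Movshev–Schwarz [MS]. They are not isomorphisms in general.

I know of no earlier general finiteness theorem in intermediate pictures, and of no computation covering all $W$ for either classical series.

### New results

Put $\mu(x)=\frac12[x,x]$ for $x\in E$. Following Duflo and Serganova [DS], define the closed cones
$$X=\mu^{-1}(0),\qquad X_V=\{x\in X:\ \ker(x|_V)\ne xV\}.$$

**Theorem A (picture changing).** *If $W\cap X_V=W'\cap X_V$, then $H^p_W(\mathfrak g,V)\cong H^p_{W'}(\mathfrak g,V)$ for all $p$.*

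Here $W$ and $W'$ may have different dimensions.

**Theorem B (finiteness).** *Suppose that the action of $\mathfrak g_0$ on $\mathfrak g$ integrates to a connected linear algebraic group $G_0$ having finitely many orbits on $X_V$. Then $\bigoplus_pH^p_W(\mathfrak g,V)$ is finite-dimensional for every $W$.*

By [DS, Theorem 4.2], this applies to all $V$ over $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$. The orbit hypothesis cannot be dropped, since $H^*(\mathfrak{sl}(1|1))=\mathbb C[a,b]/(ab)$.

The main result extends the Fuks–Leites theorem for the two classical series to every picture. Singular (co)homology always has complex coefficients.

**Theorem C (topological formula).** *Let $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(m|2n)$, and let $\pi:Y\to E$ be the explicit proper map with image $X$ defined in §4. For every $W$ and $p$,*
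$$H^p_W(\mathfrak g)\cong H^p\big(Y,\ Y\smallsetminus\pi^{-1}W\big).$$

*For $\mathfrak{gl}(m|n)$ with $m\ge n$, this is the Borel–Moore homology group $H^{BM}_{m^2+n^2-p}(Z_W)$, where*
$$Z_W=\left\{(u,\eta)\in U(m)\times\mathrm{Herm}_n:\ \begin{pmatrix}0&u_\circ\eta_+\\ \eta_-u_\circ^*&0\end{pmatrix}\in W\right\}.$$
*Here $u_\circ$ consists of the first $n$ columns of $u$, and $\eta=\eta_+-\eta_-$ is the decomposition of a Hermitian matrix into its positive and negative parts.*

For $W=E$ this recovers $H^*(\mathfrak{gl}(m|n))=H^*(U(m))$. Section 7 gives closed formulas for $\mathfrak{gl}(m|1)$. It also shows that every projective variety contributes, through its link, to some $H_W^*(\mathfrak{gl}(n|n))$.

Finally, a splitting $E=W\oplus W'$ determines a degreewise completion of the complex for $W'$, as in [SZ, §3.5.3]. Write $\widehat H_{W'}$ for its cohomology. Let $\mathrm{Ber}$ be the one-dimensional module with character $\operatorname{str}\circ\operatorname{ad}$.

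**Theorem D (duality).**

1. *For every $\mathfrak g$, every $V$ and every splitting $E=W\oplus W'$,*
$$\widehat H^{N-p}_{W'}(\mathfrak g,V^*\otimes\mathrm{Ber})\cong H^p_W(\mathfrak g,V)^*.$$
*Under the hypothesis of Theorem B, both sides are finite-dimensional.*
2. *Let $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(m|2n)$, with $X\ne\{0\}$. There is a line $W$ with $H^N_W(\mathfrak g)=\mathbb C$, whereas $H^0_{W'}(\mathfrak g)=0$ for every $W'\ne E$. So duality fails if neither side is completed. It also fails if both sides are completed.*

Cremonini and Grassi use their own formalism. Theorem D says that, for the Su–Zhang complexes, their conjecture is true when exactly one side is completed and false in general otherwise.

Theorem C is proved only for trivial coefficients and the two series stated.

## 2. The complex and picture changing

Let $\mathcal O=\mathbb C[E]$ and let $\mathcal D$ be the Weyl algebra of $E$, graded so that linear functions have degree $1$. An element $\gamma\in\mathfrak g_0$ acts on $\mathcal O$ by a linear vector field $\xi_\gamma\in\mathcal D$. It therefore acts on every left $\mathcal D$-module $\mathcal M$. Put
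$$C(\mathcal M)=\Lambda\mathfrak g_0^*\otimes\mathcal M\otimes V,\qquad \delta=d_0+\rho-\iota_\mu. \tag{1}$$
The three terms, with the usual sign rule, are:

* $d_0$, the Chevalley–Eilenberg differential of $\mathfrak g_0$ with coefficients in $\mathcal M\otimes V$;
* $\rho\in E^*\otimes\operatorname{End}V$, the action of the tautological element $x\in E$;
* $\iota_\mu$, contraction with $\mu(x)\in\mathfrak g_0$.

After the substitution $x\mapsto-x$, this is the operator of [SZ], so $\delta^2=0$. If $\mathcal M$ is graded, we grade $C(\mathcal M)$ by exterior degree plus degree in $\mathcal M$. For $V=\mathbb C$ and $\mathcal M=\mathcal O$, the operator $\delta$ is the derivation given by
$$\delta x=-[\theta,x],\qquad \delta\theta=-\tfrac12[\theta,\theta]-\mu(x), \tag{2}$$
where $\theta\in\mathfrak g_0^*\otimes\mathfrak g_0$ is tautological.

Let $\mathcal B_W$ be the quotient of $\mathcal D$ by the left ideal generated by $W^\perp\subset E^*$ and the derivatives along $W$. Then
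$$H^p_W(\mathfrak g,V):=H^p(C(\mathcal B_W)).$$
If $D$ has even part $W^\perp$ and odd part $D_1\subset\mathfrak g_0^*$, the Fock space of [SZ] is $\Lambda\mathfrak g_0^*\otimes\mathcal B_W$, with vacuum line $\det D_1\otimes1$. Their group $H^p_D$ is therefore $H_W^{p+\dim D_1}$.

**Lemma 1.** *Let $\mathcal M$ be graded. Suppose a homogeneous polynomial $\varphi$ vanishes on $X_V$ and acts bijectively on $\mathcal M$. Then $C(\mathcal M)$ is acyclic.*

*Proof.* Filter $C(\mathcal M)$ by exterior degree plus total degree. This filtration is finite in each total degree. The operators $\iota_\mu,\rho,d_0$ raise the filtration degree by $0,1,2$ respectively.

The first page is the Koszul homology of $\mu$ on $\mathcal M$, tensored with $V$, with differential $\pm\rho$. This Koszul homology is a module over $R=\mathcal O[\varphi^{-1}]/(\mu)$, and $\rho^2=0$ over $R$. So it suffices to find an odd $\chi\in R\otimes\operatorname{End}V$ with $\rho\chi+\chi\rho=1$.

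This equation is $R$-linear, so it suffices to solve it after localizing at each maximal ideal. Such an ideal is a point $x\in X\smallsetminus X_V$. As $(V,x)$ is acyclic, some constant $\chi_0$ solves the equation at $x$. Then $\rho\chi_0+\chi_0\rho$ is invertible near $x$ and commutes with $\rho$. Take $\chi=(\rho\chi_0+\chi_0\rho)^{-1}\chi_0$. ∎

*Proof of Theorem A.* For a list $\boldsymbol\varphi$ of homogeneous polynomials, consider the Čech complex of graded $\mathcal D$-modules
$$\check C(\boldsymbol\varphi)=\bigotimes_i\big[\mathcal O\to\mathcal O[\varphi_i^{-1}]\big].$$
Apply $C$ and take the total complex, counting the Čech degree.

Let $\mathbf y=(y_1,\dots,y_c)$ be a basis of $W^\perp$. Then $\check C(\mathbf y)$ has cohomology only in Čech degree $c$. That cohomology is $\mathcal B_W$, generated by $(y_1\cdots y_c)^{-1}$, which has total degree $0$. Since $C$ is exact,
$$H^p_W(\mathfrak g,V)=H^p\big(C(\check C(\mathbf y))\big). \tag{3}$$

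Suppose a homogeneous $\psi$ vanishes on $X_V\cap\{\boldsymbol\varphi=0\}$. We claim that the projection $C(\check C(\boldsymbol\varphi,\psi))\to C(\check C(\boldsymbol\varphi))$ is a quasi-isomorphism. Its kernel is a shift of $C(\check C(\boldsymbol\varphi)[\psi^{-1}])$.

By the Nullstellensatz, $\psi^k=\psi'+\psi''$ with homogeneous terms, where $\psi'$ vanishes on $X_V$ and $\psi''\in(\boldsymbol\varphi)$. On each cohomology module of $\check C(\boldsymbol\varphi)[\psi^{-1}]$, the element $\psi$ is invertible and $\psi''$ is locally nilpotent. Hence $\psi'$ is invertible there, and Lemma 1 proves the claim.

Let $\mathbf y'$ be a basis of $W'^\perp$. Applying the claim repeatedly, the complex for the list $(\mathbf y,\mathbf y')$ is quasi-isomorphic both to the complex for $\mathbf y$ and to the complex for $\mathbf y'$. Now use (3). ∎

## 3. Finiteness and analytic comparison

We use the following standard results on algebraic $\mathcal D$-modules.

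* **(D1)** Tor groups between holonomic modules over a Weyl algebra are finite-dimensional [HTT, §3.2].
* **(D2)** Coherent equivariant modules on a homogeneous space of a linear algebraic group are regular holonomic [HTT, Theorem 11.6.1]. Regular holonomicity is preserved by direct images, duality and cones [HTT, §6.1].
* **(D3)** For a regular holonomic module on a smooth variety, algebraic and analytic de Rham cohomology agree [HTT, Theorem 7.1.1]. Its derived convergent and formal solution complexes agree at every point ([KK]; [HTT, §7.3]).

For any $\mathcal M$, graded or not, let $P(\mathcal M)$ be the complex (1) graded by parity, regarded as a $2$-periodic $\mathbb Z$-graded complex. Then $P(\mathcal D)$ is a complex of free right $\mathcal D$-modules of finite rank, and $P(\mathcal M)=P(\mathcal D)\otimes_{\mathcal D}\mathcal M$.

Put $\mathcal H^\nu=H^\nu(P(\mathcal D))$. Since $\mathcal D$ has finite global dimension, a finite projective resolution of $\mathcal M$ gives a natural convergent spectral sequence
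$$\operatorname{Tor}_i^{\mathcal D}(\mathcal H^\nu,\mathcal M)\ \Longrightarrow\ H^{\nu-i}(P(\mathcal M)). \tag{4}$$

*Proof of Theorem B.* We adapt the usual holonomicity argument for equivariant modules. Related complexes for ordinary Lie algebras occur in the theory of tautological systems [GRSW].

Each $\mathcal H^\nu$ is finitely generated. It is supported on $X_V$, by Lemma 1 applied to the flat modules $\mathcal D[\varphi^{-1}]$.

By Cartan's formula, $[\delta,\iota_\gamma]$ is the action of $\gamma\in\mathfrak g_0$ on $\Lambda\mathfrak g_0^*\otimes\mathcal D\otimes V$ in which $\xi_\gamma$ multiplies $\mathcal D$ on the left. This action is therefore zero on $\mathcal H^\nu$. Equivalently:

$(*)$ *On $\mathcal H^\nu$, right multiplication by $-\xi_\gamma$ equals the diagonal action of $\gamma$ that uses $[\xi_\gamma,\,\cdot\,]$ on $\mathcal D$.*

The diagonal action is locally finite. So $\mathcal H^\nu$ is generated by a finite-dimensional subspace stable under all $\xi_\gamma$. For the resulting good filtration, the symbols of the $\xi_\gamma$ annihilate the associated graded module. The characteristic variety thus lies in the union of the conormal bundles of the orbits in $X_V$. There are finitely many orbits, so $\mathcal H^\nu$ is holonomic.

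The module $\mathcal B_W$ is also holonomic. By (D1) and (4), the space
$$H^0(P(\mathcal B_W))\oplus H^1(P(\mathcal B_W))=\bigoplus_pH^p_W(\mathfrak g,V)$$
is finite-dimensional. ∎

For the rest of this section let $V=\mathbb C$, and assume that $G_0$ has finitely many orbits on $X$. Let $\mathcal C=P(\mathcal O^{an})$, a complex of sheaves on $E$ in the classical topology.

All spaces below have finite cohomological dimension. Hence acyclic resolutions and proper base change apply to periodic complexes just as to bounded ones.

**Lemma 2.**

1. *For $x\in E$, Taylor expansion $\mathcal C_x\to P(\widehat{\mathcal O}_x)$ is a quasi-isomorphism. Both sides are acyclic if $x\notin X$.*
2. *With $\mathbf y$ as in (3), the natural map $P(\check C(\mathbf y))\to R\Gamma_W(E,\mathcal C)$ is a quasi-isomorphism.*

*Proof.* By $(*)$, the holonomic module $\mathcal H^\nu$ is $G_0$-equivariant. It is obtained by successive cones from the complexes $i_+i^!\mathcal H^\nu$, where $i$ runs over the inclusions of the orbits in $X$. By (D2) it is regular holonomic.

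Apply (D3) to its dual. This shows that $\mathcal O^{an}_x\to\widehat{\mathcal O}_x$ induces isomorphisms on the Tor groups in (4). These groups vanish for $x\notin X$. This proves part 1.

Let $U=\{\varphi\ne0\}$. The complex $\mathcal H^\nu\otimes^L_{\mathcal D}\mathcal O(U)$ computes algebraic de Rham cohomology on $U$. The complex $\mathcal H^\nu\otimes^L_{\mathcal D}\mathcal O^{an}(U)$ computes analytic de Rham cohomology, because $U$ is Stein and $\mathcal H^\nu$ has a finite resolution by finitely generated projectives. By (D3) and (4), the map $P(\mathcal O(U))\to R\Gamma(U,\mathcal C)$ is a quasi-isomorphism. Applying this to each term of the Čech complex proves part 2. ∎

## 4. The space $Y$

Let $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(m|2n)$, with $m,n\ge0$. Give the defining representation $\mathbb V=\mathbb V_0\oplus\mathbb V_1$ its standard Hermitian metric. Put $r=\min(m,n)$ in the first case and $r=\min(\lfloor m/2\rfloor,n)$ in the second.

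We use a subalgebra $\mathfrak{gl}(1|1)^r\subset\mathfrak g$, closely related to the detecting subalgebras of [BKN]. Its $j$-th factor has basis $e_j,f_j,z_j$ and $h_j=[e_j,f_j]$. These act on the $j$-th *block* of $\mathbb V$ as follows, with all unlisted values zero.

**Case $\mathfrak{gl}$.** The block is spanned by the $j$-th standard vectors $v_j\in\mathbb V_0$ and $w_j\in\mathbb V_1$. Set
$$e_jw_j=v_j,\qquad f_jv_j=w_j,\qquad z_jv_j=v_j.$$
Put $K=U(m)\times U(n)$.

**Case $\mathfrak{osp}$.** The block has a unitary basis of isotropic vectors $v_j,v_j'\in\mathbb V_0$ and $w_j,w'_j\in\mathbb V_1$, with $(v_j,v_j')=(w_j,w_j')=1$. In addition to the formulas above, set
$$e_jv'_j=w'_j,\qquad f_jw'_j=-v'_j,\qquad z_jv'_j=-v'_j.$$
Put $K=SO(m)\times Sp(n)$ if $m>2r$, and $K=O(m)\times Sp(n)$ if $m=2r$. These are the compact groups.

Let $\sigma_j\in K$ exchange $v_j$ and $v_j'$, and send $w_j\mapsto w_j'$ and $w'_j\mapsto-w_j$. If $m>2r$, it also acts by one fixed reflection on the part of $\mathbb V_0$ orthogonal to all blocks. Conjugation by $\sigma_j$ sends
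$$(e_j,f_j,h_j,z_j)\mapsto(-f_j,e_j,-h_j,-z_j).$$

**Both cases.** We have $[z_j,e_j]=e_j$ and $[z_j,f_j]=-f_j$. Let $T=\prod_j\exp(i\mathbb Rh_j)\subset K$. This torus centralizes $\mathfrak{gl}(1|1)^r$. Let $L\subset K$ be generated by $T$, the permutations of the blocks and, for $\mathfrak{osp}$, the $\sigma_j$. Then $L/T$ is $S_r$ or $(\mathbb Z/4)^r\rtimes S_r$ respectively, and $L$ meets every component of $K$.

Let $\mathfrak e$ be the span of the $e_j$ and $f_j$. Write its elements as
$$s=\sum_js_j,\qquad s_j=a_je_j+b_jf_j,$$
and put $t_j=a_jb_j$. Then $\mu(s)=\sum_jt_jh_j$.

Let $\Sigma\subset\mathfrak e$ be the set where all $t_j=0$ and all $a_j,b_j$ are real. For $\mathfrak{gl}$ we also require $a_j,b_j\ge0$. The set $\Sigma$ is $L$-stable. Define
$$Y=K\times_L\Sigma,\qquad \pi[g,s]=\operatorname{Ad}_gs.$$
The map $\pi$ is proper. The space $Y$ retracts onto $K/L$, so it is connected. It is the quotient of $\widetilde Y=K/T\times\Sigma$ by a free action of the finite group $L/T$.

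Call $x\in\Sigma$ *standard of rank $k$* if exactly its first $k$ components are nonzero and, for $\mathfrak{osp}$, these are positive multiples of the $e_j$. Removing the first $k$ blocks gives data $\mathfrak g',E',K',L'$ of the same type, with $r'=r-k$.

**Lemma 3.** *Every point of $X$ is $K$-conjugate to a standard point. If $x$ is standard, then:*

1. *the inclusion $K'/L'\to\pi^{-1}(x)$, $g\mapsto[g,x]$, is an isomorphism on cohomology;*
2. *the inclusion $(\mathfrak g',0)\to(\mathfrak g,\operatorname{ad}x)$ is a quasi-isomorphism.*

*Proof.* For $\mathfrak{gl}$, a point of $X$ is a pair of maps $A:\mathbb V_1\to\mathbb V_0$ and $B:\mathbb V_0\to\mathbb V_1$ with $AB=0$ and $BA=0$. Thus $\operatorname{im}A\perp\operatorname{im}B^*$ and $\operatorname{im}A^*\perp\operatorname{im}B$. The singular value decompositions of $A$ and $B$ therefore combine to give a standard form.

For $\mathfrak{osp}$, identify $E$ with $\mathbb V_0\otimes\mathbb V_1$ and take a singular value decomposition of a tensor of rank $k$. The equation $\mu=0$ says that both unitary $k$-frames in this decomposition span isotropic subspaces. Such frames correspond to real orthonormal $2k$-frames and quaternionic orthonormal $k$-frames, respectively. The group $K$ is transitive on pairs of these, which gives a standard form.

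In both cases the singular values determine the $L$-orbit of a point of $\Sigma$. Hence $\pi^{-1}(x)=K_x/L_x$. Let $k_1,k_2,\dots$ be the multiplicities of the nonzero singular values, counted separately for $A$ and $B$ in the $\mathfrak{gl}$ case. Uniqueness in the singular value decomposition gives
$$K_x=\prod_iU(k_i)\times K',\qquad L_x=\prod_i\big(U(1)^{k_i}\rtimes S_{k_i}\big)\times L'.$$
The cohomology of $U(l)/U(1)^l$ is the regular representation of $S_l$. So each $U(k_i)/(U(1)^{k_i}\rtimes S_{k_i})$ has the cohomology of a point. This proves part 1.

The first $k$ blocks are acyclic for $x$, and $x$ kills their complement. Since $\mathfrak g$ is $\mathbb V\otimes\mathbb V^*$ or the super exterior square of $\mathbb V$, part 2 follows from the Künneth formula. ∎

The next lemma is classical; compare [BKN].

**Lemma 4.** *Restriction to $\mathfrak e$ is an isomorphism $\mathcal O^{\mathfrak g_0}\to\mathbb C[t_1,\dots,t_r]^{L\cap K^\circ}$.*

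*Proof.* Choose a factor $\mathfrak a$ of $\mathfrak g_0$ as follows. For $\mathfrak{gl}$, take a factor $\mathfrak{gl}_r$. For $\mathfrak{osp}$, take $\mathfrak{so}_m$ if $m\le2n+1$, and $\mathfrak{sp}_{2n}$ otherwise.

By the first and second fundamental theorems of invariant theory [GW], the $\mathfrak a$-component of $\mu$ identifies $\mathbb C[\mathfrak a]$ with the invariants in $\mathcal O$ of the other factor. In these ranges there are no relations and no determinant invariants.

The $\mathfrak a$-components of the $h_j$ form a basis of a Cartan subalgebra of $\mathfrak a$. The group $L\cap K^\circ$ acts on it through the full Weyl group. Now apply Chevalley's restriction theorem. ∎

## 5. Proof of Theorem C

For a bounded complex $\mathcal S$, write $\mathcal S^{per}=\bigoplus_{j\in\mathbb Z}\mathcal S[2j]$. We construct an isomorphism
$$\Psi:\mathcal C\longrightarrow R\pi_*\mathbb C_Y^{per}$$
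in the derived category of sheaves on $E$, and then recover the $\mathbb Z$-grading.

### Step 1. A complex on $Y$

Consider complex differential forms along $K$ on $K\times\mathfrak e$ whose coefficients are smooth, and holomorphic in $s$. Take those invariant under right translation by $T$, and adjoin odd variables $c_1,\dots,c_r$. This gives a sheaf of superalgebras on $K/T\times\mathfrak e$. Put
$$\mathbf d=d_K+\sum_jc_j\nabla_j+\sum_jt_j\iota_j,\qquad \nabla_j=a_j\partial_{a_j}-b_j\partial_{b_j},$$
where $\iota_j$ is contraction with the left-invariant complex vector field $h_j$. Since $\nabla_jt_i=0$, we have $\mathbf d^2=\sum_jt_j\operatorname{Lie}_{h_j}$. This vanishes by $T$-invariance.

Let $l\in L$ act by $(g,s)\mapsto(gl^{-1},\operatorname{Ad}_ls)$, with the $c_j$ transforming as coordinates dual to the $z_j$. This action commutes with $\mathbf d$. Restrict the sheaf to $\widetilde Y$, retaining germs in the directions of $\mathfrak e$, and descend it to $Y$. Call the resulting periodic complex $\mathcal A$.

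Define an algebra map $\Phi:\pi^{-1}\mathcal C\to\mathcal A$ by the $L$-invariant formulas
$$x\mapsto\operatorname{Ad}_gs,\qquad \theta\mapsto\vartheta:=-dg\,g^{-1}-\sum_jc_j\operatorname{Ad}_gz_j.$$
Since $\nabla_js=[z_j,s]$, we have $\mathbf d(\operatorname{Ad}_gs)=-[\vartheta,\operatorname{Ad}_gs]$. The Maurer–Cartan equation and $[z_i,z_j]=0$ give $d_K\vartheta=-\frac12[\vartheta,\vartheta]$. Finally,
$$\sum_jt_j\iota_j\vartheta=-\operatorname{Ad}_g\sum_jt_jh_j=-\mu(\operatorname{Ad}_gs).$$
Comparison with (2) shows that $\Phi$ is a chain map.

### Step 2. Local cohomology of $\mathcal A$ and the map $\Psi$

We claim that the stalk of $\mathcal A$ at $[g,s]$ has cohomology
$$\Lambda[c_j:\ s_j=0]. \tag{5}$$
The computation is modelled on logarithmic de Rham theory [St, KN].

Trivialize $K\to K/T$ over a ball. The Poincaré lemma on the ball, with holomorphic parameters, reduces the stalk to
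$$\mathcal O^{an}_{\mathfrak e,s}\otimes\Lambda[\tau,c],\qquad \mathbf d=\sum_j\big(c_j\nabla_j+t_j\,\partial/\partial\tau_j\big).$$
Here the $\tau_j$ are the invariant forms on $T$ dual to the $h_j$. The $t_j$ form a regular sequence. So the complex reduces further to the Koszul complex of the commuting operators $\nabla_j$ on $\mathcal O^{an}_{\mathfrak e,s}/(t)$. We treat one index at a time.

If $s_j=0$, then $\nabla_j$ multiplies $a_j^l$ by $l$ and $b_j^l$ by $-l$. It is zero on germs independent of $s_j$, and bijective on the complementary space of germs vanishing at $s_j=0$. This index contributes $\Lambda[c_j]$.

If $s_j\ne0$, the curve $a_jb_j=0$ is smooth at $s_j$. Using the principal logarithm, it has the local coordinate
$$\ell_j=\tfrac12\log a_j^2\quad\text{if }a_j\neq0,\qquad \ell_j=-\tfrac12\log b_j^2\quad\text{if }b_j\neq0.$$
In this coordinate $\nabla_j=\partial/\partial\ell_j$. It is surjective, and its kernel consists of the germs independent of $s_j$. This proves (5).

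Let $\mathcal S$ be the subsheaf spanned at each point by the products $m_1\cdots m_r$ with $m_j\in\{1,c_j,\ell_j\}$, where $\ell_j$ is allowed only if $s_j\ne0$. Grade it by degree in the $c_j$. Since $\mathbf d\ell_j=c_j$, on $\widetilde Y$ it is the complex
$$\bigotimes_j\Big(\mathbb C\oplus\big[\mathbb C_{\{s_j\ne0\}}\,\ell_j\to\mathbb C\,c_j\big]\Big),$$
where $\mathbb C_{\{s_j\ne0\}}$ is extended by zero. The group $L/T$ permutes the pairs $(\ell_j,c_j)$ up to sign, so $\mathcal S$ descends to $Y$.

By (5), the inclusion $\mathcal S^{per}\to\mathcal A$ is a quasi-isomorphism. Taking the coefficient of the monomial $1$ is a chain map $\varepsilon:\mathcal S\to\mathbb C_Y$. We obtain a $K$-equivariant diagram
$$\pi^{-1}\mathcal C\xrightarrow{\ \Phi\ }\mathcal A\xleftarrow{\ \simeq\ }\mathcal S^{per}\xrightarrow{\ \varepsilon\ }\mathbb C_Y^{per}. \tag{6}$$
It defines $\Psi$ by adjunction.

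By proper base change, the stalk of $\Psi$ is the induced map $\mathcal C_x\to R\Gamma(\pi^{-1}(x),\mathbb C)^{per}$. Both sides are acyclic for $x\notin X$. By equivariance, it remains to treat standard $x$.

### Step 3. The stalk at the origin

The cohomology of $P(\widehat{\mathcal O}_0)$ is $\prod_pH^p(\mathfrak g)$, graded by parity. By Theorem B this product is a direct sum. Lemma 2 therefore shows that $P(\mathcal O)\to\mathcal C_0$ is a quasi-isomorphism.

Over $\pi^{-1}(0)=K/L$, define a map $\kappa$ on $\mathcal A$ as follows. Set all $c_j=0$, expand at $s=0$, and retain only the monomials in $t_1,\dots,t_r$. This is a chain map to the complex of fine sheaves on $K/L$ given by $L$-invariant forms on $K$ with coefficients in $\mathbb C[[t]]$, with differential $d_K+\sum_jt_j\iota_j$. On $\mathcal S$, the map $\kappa$ is $\varepsilon$ followed by the inclusion of constants.

The global sections of the target form the completion of the Cartan complex
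$$(\Omega(K)\otimes\mathbb C[t])^L,\qquad \deg t_j=2.$$
The action of $L$ on $K$ is free. By Cartan's theorem [GS, Ch. 5], the inclusion of $\Omega(K/L)$ into the Cartan complex is a quasi-isomorphism. Its cohomology is bounded, so completion does not change it. Consequently $\Psi_0$ is identified on cohomology with the degree-preserving map
$$\kappa\Phi:\ C(\mathcal O)\longrightarrow(\Omega(K)\otimes\mathbb C[t])^L.$$

Filter the two sides by polynomial degree in $x$ and in $s$, respectively. The filtrations are finite in each total degree. Since $\mathcal O$ is a semisimple module over the reductive algebra $\mathfrak g_0$, the map on first pages is
$$H^*(\mathfrak g_0)\otimes\mathcal O^{\mathfrak g_0}\longrightarrow(H^*(K)\otimes\mathbb C[t])^L=H^*(K^\circ)\otimes\mathbb C[t]^{L\cap K^\circ}.$$
On the first factor it is the Chevalley–Eilenberg isomorphism given by right-invariant forms. On the second it is the isomorphism of Lemma 4. Thus $\Psi_0$ is an isomorphism.

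### Step 4. The other stalks

Let $x$ be standard of rank $k$, and use primes for the constructions attached to $\mathfrak g'$. Restrict functions to $x+E'$ and exterior forms to $\mathfrak g_0'$. Since $\mathfrak g'$ commutes with $x$, this gives a chain map $\mathcal C_x\to\mathcal C'_0$.

This map is a quasi-isomorphism. By Lemma 2 it suffices to check this on formal completions. Filter these by exterior degree plus order of vanishing. By (2), the associated graded differential on the source is the derivation of $S(\Pi\mathfrak g^*)$ dual to $\operatorname{ad}x$, up to signs. On the target it is zero. In characteristic zero, symmetric powers commute with cohomology. So the associated graded map is a quasi-isomorphism by Lemma 3(2). Both filtrations are complete, which proves the assertion.

Put $F'=K'/L'$ and consider the square
$$\begin{array}{ccc}
H^*(\mathcal C_x)&\xrightarrow{\ \Psi_x\ }&H^*(\pi^{-1}(x))^{per}\\
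\downarrow&&\downarrow\\
H^*(\mathcal C'_0)&\xrightarrow{\ \Psi'_0\ }&H^*(F')^{per}.
\end{array}$$
To see that it commutes, define $\mathrm{res}:\mathcal A|_{F'}\to\mathcal A'|_{F'}$ as follows. Restrict forms to $K'$, set the first $k$ components of $s$ equal to those of $x$, and set $c_1=\dots=c_k=0$. This is a chain map, because $t_1,\dots,t_k$ vanish at $x$. It intertwines $\Phi$ and $\Phi'$, and it carries $\mathcal S|_{F'}$ into $\mathcal S'|_{F'}$.

The maps $\varepsilon$ and $\varepsilon'\circ\mathrm{res}$ agree on the subcomplex $\Lambda[c_{k+1},\dots,c_r]\subset\mathcal S|_{F'}$. Its inclusion is a quasi-isomorphism by (5). Hence the two maps agree in the derived category, and the square commutes.

The right arrow is an isomorphism by Lemma 3(1). The bottom arrow is an isomorphism by Step 3 for $\mathfrak g'$. Therefore $\Psi_x$, and hence $\Psi$, is an isomorphism.

### Step 5. Recovering the degree

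Put $Y_W=\pi^{-1}W$. Apply $R\Gamma_W$ to $\Psi$, use Lemma 2(2), and sum over the periodic degrees $\nu=0,1$. This gives an isomorphism
$$\bigoplus_pH^p_W(\mathfrak g)\ \cong\ \bigoplus_qH^q(Y,Y\smallsetminus Y_W). \tag{7}$$
By (6), it factors through $\bigoplus_qH^q_{Y_W}(Y,\mathcal S)$, and the last map $\varepsilon$ preserves $q$.

Define an operator $\phi$ on $\mathcal C$ and $\mathcal A$ as follows. Take a term of exterior degree $i$, counting the $c_j$, placed in periodic degree $\nu$. On it, $\phi$ is $2^{i-\nu}$ times pullback under $x\mapsto2x$, respectively $s\mapsto2s$. Since $\mu$ and the $t_j$ are quadratic, $\phi$ commutes with the differentials. It also commutes with $\Phi$. It preserves $\mathcal S^{per}$, because dilation changes $\ell_j$ by $\pm\log2$.

By the Čech description (3), a class from $H^p_W(\mathfrak g)$ in periodic degree $\nu$ has $\phi$-eigenvalue $2^{p-\nu}$.

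On the summand $H^q_{Y_W}(Y,\mathcal S)$ in periodic degree $\nu$, the operator $\phi$ is $2^{q-\nu}$ times pullback by dilation. This pullback is unipotent. To see this, pass to the finite cover $\widetilde Y$. There the cohomology sheaves of $\mathcal S$ are sums of constant sheaves on the closed sets $\{s_j=0\text{ for }j\in J\}$, with dilation-invariant generators $\prod_{j\in J}c_j$. Dilation is homotopic to the identity through homeomorphisms preserving these sets and the preimage of $W$. So it acts trivially on the second page of the hypercohomology spectral sequence.

Comparing eigenvalues shows that (7) sends the summand $p$ into the summand $q=p$. This proves the first formula of Theorem C.

### Step 6. The form for $\mathfrak{gl}(m|n)$

Let $m\ge n$. The map
$$Y\to U(m)\times\mathrm{Herm}_n,\qquad [(g_1,g_2),s]\mapsto\big(g_1(g_2^{-1}\oplus1),\ g_2\operatorname{diag}(a_j-b_j)g_2^{-1}\big)$$
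is proper and surjective. By the spectral theorem, its fibres are products of spaces $U(l)/(U(1)^l\rtimes S_l)$, which have the cohomology of a point. So the derived direct image of $\mathbb C_Y$ is the constant sheaf.

The preimage of $Z_W$ is $Y_W$. Poincaré duality on the oriented manifold $U(m)\times\mathrm{Herm}_n$, of dimension $m^2+n^2$, now gives the second formula. ∎

## 6. Proof of Theorem D

*Part 1.* Choose coordinates $(y,y')$ on $E$ with $W=\{y=0\}$ and $W'=\{y'=0\}$. Then
$$\mathcal B_W=\mathbb C[y',\partial_y],\qquad \mathcal B_{W'}=\mathbb C[y,\partial_{y'}].$$
The completion $\widehat{\mathcal B}_{W'}$ allows infinite sums of monomials within each degree. By definition, $\widehat H_{W'}$ is the cohomology of $C(\widehat{\mathcal B}_{W'})$. Set
$$\big\langle y'^{\alpha}\partial_y^{\beta},\ y^{\beta}\partial_{y'}^{\alpha}\big\rangle=(-1)^{|\alpha|+|\beta|}\alpha!\,\beta!,$$
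and let all other pairs of monomials pair to zero. This identifies $\widehat{\mathcal B}_{W'}$ with the graded dual of $\mathcal B_W$. Coordinates are self-adjoint and derivatives are skew-adjoint. As $\xi_\gamma$ has divergence $-\operatorname{tr}(\operatorname{ad}\gamma|_E)$, it follows that
$$\langle\xi_\gamma b,b'\rangle+\langle b,\xi_\gamma b'\rangle=\operatorname{tr}(\operatorname{ad}\gamma|_E)\,\langle b,b'\rangle.$$
We thus have a pairing of $\mathfrak g_0$-modules
$$(\mathcal B_W\otimes V)\otimes(\widehat{\mathcal B}_{W'}\otimes V^*\otimes\mathrm{Ber})\to\det\mathfrak g_0.$$
Combine it with the exterior product, followed by projection to $\Lambda^N\mathfrak g_0^*\otimes\det\mathfrak g_0=\mathbb C$. This identifies the completed cochains of degree $N-p$ with the full dual of $C^p(\mathcal B_W)$.

Each term of (1) is skew-adjoint in the graded sense:

* for $d_0$, because the differential $C^{N-1}(\mathfrak g_0,\det\mathfrak g_0)\to C^N(\mathfrak g_0,\det\mathfrak g_0)$ vanishes;
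* for $\rho$, by the definition of $V^*$ and the self-adjointness of coordinates;
* for $\iota_\mu$, because the components of $\mu$ are self-adjoint, and contraction is a derivation whose image has no component of exterior degree $N$.

So the two complexes are dual. Taking linear duals is exact, which proves part 1.

*Part 2.* Here $\mathrm{Ber}$ is trivial and $r\geq 1$. The line $W=\mathbb C(e_1+f_1)$ meets $X$ only in $0$. The complex for the zero subspace is unchanged by completion. Hence Theorem A and part 1 give
$$H^N_W(\mathfrak g)\cong H^N_0(\mathfrak g)\cong H^0_E(\mathfrak g)^*=\mathbb C.$$

The rank-one elements of $X$ span $E$. So if $W'\ne E$, the set $Y\smallsetminus\pi^{-1}W'$ is nonempty. Since $Y$ is connected, Theorem C gives $H^0_{W'}(\mathfrak g)=0$.

Now apply part 1 to these two statements. A hyperplane complementary to $W$ has $\widehat H^0=\mathbb C$. Every line has $\widehat H^N=0$, for every choice of complement. So duality also fails with both sides completed. ∎

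For example, consider the splitting of $\mathfrak{osp}(2|2)$ along $\mathfrak{osp}(1|2)$ used in [CG1]. Both odd summands meet $X$ only in $0$, and ordinary cohomology lies in degrees $0$ and $3$. For either summand, the polynomial cohomology therefore lies in degrees $1$ and $4$, and the completed cohomology lies in degrees $0$ and $3$.

## 7. Two applications

For $\mathfrak{gl}(m|1)$, the cone $X$ is the union of the two off-diagonal blocks, each a copy of $\mathbb C^m$.

**Corollary 5.** *Suppose $W$ meets these blocks in dimensions $a$ and $b$, with $0<a,b<m$. Then*
$$\sum_p\dim H^p_W(\mathfrak{gl}(m|1))\,q^p=\big(q+q^{2(m-a)}+q^{2(m-b)}+q^{2m-1}\big)\prod_{i=1}^{m-1}(1+q^{2i-1}).$$

*Proof.* The complement of $Z_W$ in $U(m)\times\mathbb R$ is the preimage of an open set in $S^{2m-1}\times\mathbb R$. That open set is homotopy equivalent to $S^{2(m-a)-1}\sqcup S^{2(m-b)-1}$. The long exact sequence of the pair in $S^{2m-1}\times\mathbb R$ gives the first factor. The Leray–Hirsch theorem for $U(m)\to S^{2m-1}$ gives the second. ∎

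As a check, take $m=2$ and $W=\langle E_{13},E_{32}\rangle$. The weight-zero subcomplex consists of one vector of degree $1$ times the exterior algebra of the dual Cartan subalgebra, with zero differential. This gives $q(1+q)^3$, in agreement with the formula.

In general the answer can be as complicated as the topology of an arbitrary variety.

**Corollary 6.** *Let $\varnothing\ne Z\subsetneq\mathbb P(W)$ be the zero set of quadrics $Q_1,\dots,Q_k$, and let $\mathrm{Lk}$ be the set of unit vectors in the cone over $Z$. Put $n=k\,2^{\dim W-1}$. Then $W$ embeds in the odd part of $\mathfrak{gl}(n|n)$ in such a way that, for all $i$,*
$$H_W^{2n^2-i}(\mathfrak{gl}(n|n))\cong\widetilde H_i(U(n))\oplus\widetilde H_{i-1}(\mathrm{Lk}).$$

Every nonempty projective variety has such a presentation, by a Veronese embedding.

*Proof.* On $(\Lambda W)^{\oplus k}\cong\mathbb C^{n|n}$, define the odd operators
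$$x_\lambda(w)=\bigoplus_j\big(w\wedge{}+\lambda\,\iota_{Q_j(w,\cdot)}\big),\qquad 0\le\lambda\le1.$$
Their squares are $\bigoplus_j\lambda Q_j(w)$. Embed $W$ by $x_1$. Then $W\cap X$ is the cone over $Z$.

If $w\neq0$ and $x_\lambda(w)^2=0$, then $x_\lambda(w)$ is acyclic. Indeed, its anticommutator with $\iota_\zeta$ is $\zeta(w)$ for $\zeta\in W^*$. So if $A$ and $B$ are its two blocks, $A+B^*$ is invertible. Let $u_\lambda(w)$ be the unitary factor in the polar decomposition of $A+B^*$.

For a point $(u,\eta)$ of $Z_W$, the corresponding blocks satisfy $A+B^*=u|\eta|$. Thus $Z_W$ has exactly one point over each nonzero $w$ in the cone, with $u=u_1(w)$. Over $0$ it is $U(n)$. The one-point compactification of $Z_W$ is therefore the mapping cone of $u_1:\mathrm{Lk}\to U(n)$.

This map is homotopic to $u_0$, which extends to the whole unit sphere of $W$. Since $\mathrm{Lk}$ is a proper subset of that sphere, $u_1$ is null-homotopic. The mapping cone is then homotopy equivalent to the wedge of $U(n)$ with the suspension of $\mathrm{Lk}$. Now apply Theorem C. ∎
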